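\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\Won}{W_{\mathrm{on}}}
\newcommand{\Wcl}{W_{\mathrm{cl}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Price of Foresight in Large Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much longer agents must wait in a dynamic matching market because the planner cannot see future arrivals. We prove that in large markets no constant factor suffices. There are markets with $N$ possible exchanges, each involving at most three agents, in which every online policy needs $(\log N)^{1-o(1)}$ times the waiting time of a clairvoyant planner to create the same value. This order is tight for markets in which inefficient exchanges can be reversed at comparable cost, a class that contains our examples: there a factor $O(\log N)$ always suffices. In every market with exchanges of bounded size, a factor $O(\log^{3/2}N)$ suffices.
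\end{abstract}

\section{Introduction}

We study the cost of matching agents without knowing who arrives next. A kidney exchange that forms a match today may give up a better match with a pair that registers tomorrow. The platform can protect itself by letting patients wait, but waiting is spent on dialysis. How much waiting does it take to make up for not knowing the future?

Ashlagi, Nikzad and Strack (2018) show that it takes none in a large imbalanced market with two types and bilateral exchanges, where greedy matching is asymptotically optimal. They leave open what happens with three-way exchanges and with matches of different values. Later work covers both features when the market is in \emph{general position}, meaning that the static matching problem is nondegenerate. Without this condition, value and waiting time can conflict even in a large market. Part of the conflict is due to random arrivals, which would also hurt a planner who knew them in advance. The remainder is the price of foresight.

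It is natural to expect this price to be at most a constant factor. If all agents can wait, then whatever a clairvoyant planner does shortly before an arrival, an online planner should be able to do shortly after it. This article shows that the expectation is wrong and identifies the size of the gap.

In our model, agents of finitely many types arrive according to Poisson processes and stay until the planner assigns them to one of $N$ possible exchanges. We fix a budget for \emph{regret}, the value lost per unit of time relative to the static optimum. We then compare the smallest mean waiting time of an online policy with that of a clairvoyant schedule, as the arrival rates grow.

Our main result is a separation (Theorem~\ref{thm:lower}). We construct markets with two-way and three-way exchanges in which every online policy makes agents wait longer than the clairvoyant does by a factor of order at least $\log N/(\log\log N)^6$. In these markets all agents can wait, everyone's waiting counts equally, and the planner knows the arrival rates.

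We next show that this is essentially the worst case among \emph{reversible} markets, in which the effect of an inefficient exchange can be undone at a comparable cost. There an online policy attains the clairvoyant's regret with $O(\log N)$ times its waiting time. Without reversibility the factor is $O(\log^{3/2}N)$ (Theorem~\ref{thm:upper}). Neither bound depends on the arrival rates or on the values, and the policy is computed by convex programming.

The main difficulty is to find an advantage of foresight that delay cannot imitate. An online planner removes a surplus after it appears, so her removals are positively correlated with the surplus she holds. A clairvoyant can choose the sign of this correlation. In a single queue the choice is worth little. We build a market with $L$ time scales in which it can be made separately at each scale, in the light of what happened at the slower ones. Holding and removal costs then add up like $L$ for every online policy, but only like $\sqrt L$, up to logarithms, for the clairvoyant.

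\subsection{Related literature}

Work on dynamic matching can be grouped by the benchmark it uses.

A first group studies the timing of matches in stylized markets. \"Unver (2010), Anderson et al.\ (2017) and Ashlagi, Nikzad and Strack (2018) identify settings in which greedy matching is optimal or nearly so. Akbarpour, Li and Oveis Gharan (2020) show that knowing departure times can be very valuable. We consider information about arrivals, in arbitrary networks.

A second group compares online policies with bounds that hold in hindsight. Kerimov, Ashlagi and Gurvich (2024, 2025), Gupta (2024) and Wei, Xu and Yu (2023) obtain bounded regret under general position, with bounds that diverge as the market approaches degeneracy. Gurvich and Ward (2014) approach a pathwise lower bound on holding costs under a structural condition on the network, and observe that this bound is not attainable in general. Bu\v{s}i\'c and Meyn (2014) and Nguyen, Bu\v{s}i\'c and Meyn (2026) treat graphs with a single bottleneck in heavy traffic. We allow any number of bottlenecks, and our benchmark is a schedule that can actually be carried out with foresight.

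A third group proves constant-factor comparisons with a clairvoyant. Mari et al.\ (2022) do so for bilateral matching with delays in a metric space under Poisson arrivals, and Arnosti et al.\ (2026) for the value of bilateral matches with abandonment. Kanoria (2026) gives a near-clairvoyant policy on the line. Theorem~\ref{thm:lower} rules out a constant-factor guarantee on regret plus waiting for general three-way markets. The closest earlier separation is due to Spencer, Sudan and Xu (2014), who show that foresight reduces delay by an unbounded factor in a queue with admission control. In their model service opportunities perish and jobs must be admitted or rejected on arrival. In ours every decision can be postponed.

Several of our tools have precedents. Working modulo efficient exchanges is the workload reduction of Harrison and Van Mieghem (1997). Ordering an exchange before its members arrive follows Nazari and Stolyar (2019). The clairvoyant's rule uses a potential function in the style of Spencer (1977) and Burkholder (1984). The stopped dyadic prices in Appendix~\ref{app:upper} adapt the lower bound of Ajtai, Koml\'os and Tusn\'ady (1984), and the factors $\sqrt{\log N}$ there are those familiar from $K$-convexity (Pisier, 1989).

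\section{The exchange network}

There are $d$ types of agents, with relative arrival rates $\lambda_i>0$. An \emph{exchange} $e$ is a multiset of at most $k$ types, where $k\ge2$. It has an incidence vector $a_e\in\mathbb Z_+^d$ and a value $r_e\in\R$. A \emph{network} specifies the types, the rates and $N\ge2$ available exchanges with their values. All singletons are available; they represent leaving unmatched. Thus $d\le N\le(d+1)^k$.

The static problem is
\[
r^*=\max\Big\{\sum_e r_ex_e:\ \sum_e x_ea_e=\lambda,\ x\ge0\Big\}.
\]
By strict complementarity in linear programming, there are an optimal $x$ and optimal dual prices $\pi$ such that the reduced costs $c_e=a_e\cdot\pi-r_e$ are nonnegative and, for each $e$, exactly one of $x_e$ and $c_e$ is positive. Fix such a pair. Call $e$ \emph{efficient} if $x_e>0$ and \emph{inefficient} otherwise.

Let $V$ be the span of the incidence vectors of the efficient exchanges, and let $\cP=V^\perp$. We write $y\equiv y'$ if $y-y'\in V$. Let $A$ be the matrix whose columns are the incidence vectors of the inefficient exchanges. In a large market, efficient exchanges occur so often that their number can be adjusted in either direction for free. An imbalance $y$ therefore matters only modulo $V$.

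\begin{fact}\label{fact:clear}
There is a continuous map $y\mapsto z(y)\ge0$, of at most linear growth, with $Az(y)\equiv y$.
\end{fact}

Indeed, $\lambda\in V$, and $y+\lambda\max_i|y_i|/\lambda_i$ is a nonnegative combination of singletons. Keep the inefficient ones.

\begin{definition}[Reversibility]
For $\kappa\ge1$, the network is \emph{$\kappa$-reversible} if for every inefficient $e$ there is $z\ge0$ with $Az\equiv-a_e$ and $c\cdot z\le\kappa c_e$.
\end{definition}

For example, suppose that each agent has a type-dependent positive value for being matched, and that some static solution matches everyone and uses every exchange other than the singletons. If each type can be paired with a type of equal value, the network is $1$-reversible.

\section{Dynamic matching}

\subsection{Model}

Agents of type $i$ arrive according to a Poisson process $X_i$ of rate $m\lambda_i$, independently across types. The parameter $m$ is the size of the market. Agents wait until they are assigned to an exchange. A \emph{schedule} specifies the number $Z_e(t)$ of exchanges $e$ carried out by time $t$, subject to
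\[
Q(t)=X(t)-\sum_e a_eZ_e(t)\ge0 .
\]
A \emph{clairvoyant} schedule may depend on the entire arrival process. An \emph{online policy} may use only past arrivals and independent randomness. Both know the network and $m$.

\paragraph{Performance.} The \emph{regret} and the \emph{pool size} of a schedule are
\[
\rho=\limsup_{T\to\infty}\Big(mr^*-\frac{\E[r\cdot Z(T)]}{T}\Big),\qquad
w=\limsup_{T\to\infty}\frac1T\int_0^T\E|Q(t)|_1\,dt .
\]
By Little's law, the mean waiting time is $w/(m|\lambda|_1)$. Ratios of pool sizes are therefore ratios of mean waiting times. Arrivals fluctuate on the scale $\sqrt m$, which suggests the following normalization.

\begin{definition}[Waiting frontier]
For $b>0$, let
\[
\Won(b)=\limsup_{m\to\infty}\frac{1}{\sqrt m}\inf\big\{w:\text{ online policies with }\rho\le b\sqrt m\big\}.
\]
Define $\Wcl(b)$ in the same way for clairvoyant schedules.
\end{definition}

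\subsection{Results}

Throughout, $C$ denotes an absolute constant that may change from line to line.

\begin{theorem}\label{thm:lower}
There are $1$-reversible networks with $k=3$ and arbitrarily large $N$ such that, for every $b>0$,
\[
\Won(b)\ \ge\ \frac{\log N}{C(\log\log N)^6}\;\Wcl(b)\ >\ 0 .
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
In every network and for every $b>0$,
\[
\Won(b)\le Ck\,(\log N)^{3/2}\;\Wcl(b).
\]
If the network is $\kappa$-reversible, then $\Won(b)\le Ck\kappa\log N\cdot\Wcl(b)$.
\end{theorem}

The worst-case price of foresight among $1$-reversible three-way markets is thus $(\log N)^{1+o(1)}$. Theorem~\ref{thm:upper} follows from an estimate of both frontiers by a single number.

\begin{proposition}\label{prop:gamma}
Every network has an index $\Gamma\in[0,\infty)$, computable to any accuracy by second-order cone programming, such that
\[
\frac{\Gamma^2}{Cb\log N}\ \le\ \Wcl(b)\ \le\ \Won(b)\ \le\ Ck\sqrt{\log N}\;\frac{\Gamma^2}{b}.
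\]
In a $\kappa$-reversible network, $\sqrt{\log N}$ may be replaced by $\kappa$ in the last bound.
\end{proposition}

The networks of Theorem~\ref{thm:lower} contain agents of very different values. In a balanced market that counts only the number of matches, the gap is bounded.

\begin{proposition}\label{prop:equal}
Suppose that singletons have value zero, that every other exchange is worth the number of its members, and that some static solution uses all these other exchanges and no singleton. Then $\Won(b)\le Ck^2\,\Wcl(b)$.
\end{proposition}

\begin{remark}
If the static problem has a nondegenerate optimal solution, then $V=\R^d$ and $\Gamma=0$, so both frontiers vanish. At the level of types, this is the case in the imbalanced market of Ashlagi, Nikzad and Strack. Our results describe the degenerate markets in which a trade-off survives at the scale $\sqrt m$.
\end{remark}

\begin{remark}
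One may instead minimize the total cost $\rho+w$. In the networks of Theorem~\ref{thm:lower}, the proof shows that for large $m$ the ratio of the online optimum to the clairvoyant optimum is at least $\sqrt{\log N}/(C(\log\log N)^3)$. In a $\kappa$-reversible network with $\Gamma>0$, it is at most $C\sqrt{k\kappa\log N}$.
\end{remark}

\subsection{Discussion of results}

We sketch the arguments here. Complete proofs are in the appendixes.

\subsubsection{Why foresight helps}

Consider one imbalance $Y$, driven by a Brownian motion and removed at rate $\theta Y$, so that $dY=dB-\theta Y\,dt$. For $\theta>0$ the stationary solution depends on the past. For $\theta<0$ there is also a stationary solution, which depends on the future. In both cases the amount held is of order $|\theta|^{-1/2}$ and the removal rate is of order $|\theta|^{1/2}$. Only a clairvoyant can give the two opposite signs.

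Our market contains $L$ such noises, running at widely separated speeds. Noise $j$ enters one imbalance for each string of signs $(\omega_1,\dots,\omega_{j-1})$. A full string $\omega\in\{\pm1\}^L$ selects one imbalance at each level, and defines two signed sums: $u$ of the amounts held and $v$ of the removal rates. The pool size is governed by $\max_\omega|u|$ and the regret by $\max_\omega|v|$.

Against an online policy, let $\omega_j$ follow the recent direction of noise $j$. Then each level contributes a constant, and the product of the two costs is at least of order $L^2$.

The clairvoyant chooses $\theta$ separately for each imbalance. Suppose that along some string the remaining room below a cap is $x$ for the first sum and $y$ for the second. If she takes $\theta=-y/x$, a fluctuation of normalized size $z$ changes the product $xy$ to
\[
\big(x-z\sqrt{x/y}\,\big)\big(y+z\sqrt{y/x}\,\big)=xy-z^2 ,
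\]
whatever the sign of $z$. Caps of order $\sqrt L$ therefore last for all $L$ levels. The proof uses a two-sided version of this identity.

It remains to make a count of waiting agents behave like a maximum over strings. We do this by providing one type of agent for each configuration that the clairvoyant wants to hold. The configurations can be described by $O(L\log^3L)$ bits, so $\log N$ is barely larger than $L$.

\subsubsection{Why it helps no more}

For each age $2^\ell$, split a random fluctuation into a part that is still held at that age and a part that has been removed. Choosing the best linear splits is a convex program, whose value is $\Gamma$. Its solution is an online policy. The policy may call for negative amounts of an inefficient exchange. Repairing this costs a factor $\kappa$ or $\sqrt{\log N}$.

The dual solution gives Gaussian prices that fluctuate with the arrivals. Such prices bound every clairvoyant schedule, provided that they never move too fast and never make an exchange profitable. Enforcing these conditions costs a factor $\sqrt{\log N}$, which is squared on passing to waiting times.

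\section{Final comments}

Waiting is an imperfect substitute for foresight. In large three-way markets the shortfall is unbounded, but it grows only polylogarithmically with the number of possible exchanges.

The results have limits. They concern a fixed network as the market grows, with known arrival rates and no abandonment. The networks in Theorem~\ref{thm:lower} are designed for the proof and do not resemble an actual kidney exchange. For networks that are not reversible, we do not determine the exponent, which lies between $1$ and $3/2$. We also do not know whether the price of foresight is bounded when all exchanges are bilateral.

\appendix
\section*{Appendixes}

\section{Preliminaries}

We have $r\cdot Z=\pi\cdot(X-Q)-c\cdot Z$. Also $\E|Q(t)|_1\ge\E|Q(T)|_1-m|\lambda|_1(T-t)$ for $t\le T$. Hence $w<\infty$ implies $\E|Q(T)|_1=O(\sqrt T)$, and then $\rho=\limsup_T\E[c\cdot Z(T)]/T$. We consider only schedules with $w<\infty$.

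Let $D=\operatorname{diag}(\sqrt{\lambda_i})$, and let $B$ be a standard Brownian motion in $\R^d$.

\subsection{From plans to schedules}

A \emph{plan} consists of a process $y(t)\in\R^d$ and a nonnegative nondecreasing process $U(t)$, indexed by the inefficient exchanges, such that
\[
y(t)\equiv DB(t)-AU(t)\qquad(t\ge0).
\]
It may depend on all of $B$ and on further randomness. Its pool size is $\sup_t\E|y(t)|_1$ and its regret is $\limsup_T\E[c\cdot U(T)]/T$. It is \emph{adapted} if $(y(t),U(t))$ depends only on $B$ up to time $t$.

\begin{lemma}\label{lem:plan}
Suppose that a plan has pool size $w$ and regret $\rho$, both finite. For every $\epsilon>0$ and all large $m$, some schedule has pool size at most $(kw+\epsilon)\sqrt m$ and regret at most $(\rho+\epsilon)\sqrt m$. If the plan is adapted, the schedule is online. Consequently $\Wcl(b)\le kw\rho/b$, and $\Won(b)\le kw\rho/b$ if the plan is adapted.
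\end{lemma}

\begin{proof}
Constants in this proof may depend on the network. Fix a small step $h$, and then a number of steps $n$ with $nh$ large. Let $\xi_j$ be the increment of $DB$ in step $j$. Let $y_j$ and $z_j$ be the conditional expectations, given $\xi_1,\dots,\xi_n$, of $y(jh)$ and of the increment of $U$ in step $j$. Include $U(0)$ in the first step, and put $y_0=0$. Then
\begin{equation}\label{eq:step}
y_j\equiv y_{j-1}+\xi_j-Az_j ,
\end{equation}
and by Jensen's inequality the costs have not increased. For an adapted plan, $(y_j,z_j)$ depends only on $\xi_1,\dots,\xi_j$.

Approximate these functions in $L^1$ by bounded continuous ones of the same arguments, keeping $z_j\ge0$. Restore \eqref{eq:step} by adding to $z_j$ the correction from Fact~\ref{fact:clear}. This changes the costs arbitrarily little. We may thus assume that $y_j$ and $z_j$ are continuous functions of at most linear growth, and that \eqref{eq:step} holds identically. By \eqref{eq:step}, we can choose linearly a vector $\beta_j$, indexed by the efficient exchanges, with $\sum_e\beta_{j,e}a_e=y_{j-1}+\xi_j-Az_j-y_j$.

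Run the market in cycles of $n$ steps. Evaluate these functions at the centered arrivals of each step, divided by $\sqrt m$. The latter converge in law to the $\xi_j$ and have bounded moments of every order, so the expected costs converge.

In the first step, order efficient exchanges in the amounts $mhx$. In step $j+1\ge2$, order them in the amounts $mhx+\sqrt m\beta_j$, and order inefficient exchanges in the amounts $\sqrt m z_j$. Spread the amounts evenly over the step, and place an order whenever a cumulative amount reaches an integer. Each order reserves the earliest unreserved agents of the required types, present or future. It is carried out when they are all present.

Let $S(t)$ be arrivals minus ordered agents, by type. At most $k|S(t)|_1$ agents are waiting: $\sum_iS_i^+$ are unreserved, and at most $(k-1)\sum_iS_i^-$ belong to incomplete orders. At time $(j+\vartheta)h$, with $0\le\vartheta\le1$,
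\[
S=\sqrt m\big[(1-\vartheta)(y_{j-1}+\xi_j)+\vartheta y_j\big]+\text{centered arrivals since time }jh+O(1),
\]
where $y_{-1}=\xi_0=0$. So $\E|S|_1\le\sqrt m\,(w+O(\sqrt h)+o(1))$, up to the approximation error above. At the end of the cycle, cancel open orders and release everyone as a singleton. This costs $O((w+1)\sqrt m)$ per cycle, which is negligible when $nh$ is large.

If some amount would be negative, release all present and arriving agents until the cycle ends. Since $x_e>0$ for efficient $e$, the probability of this event decays faster than any power of $m$. Its cost is at most a constant times the number of arrivals in the cycle, so its expected cost vanishes. This proves the first two claims.

For the last claim, Brownian scaling turns the plan into $\sqrt s\,(y,U)(t/s)$, with pool size $\sqrt s\,w$ and regret $\rho/\sqrt s$. Let $\sqrt s$ decrease to $\rho/b$.
\end{proof}

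\subsection{Lower bounds from prices}

Suppose that, for each fixed $s>0$, all schedules in a class satisfy
\begin{equation}\label{eq:lagr}
\rho+w/s\ \ge\ (\Lambda-o(1))\sqrt{m/s}\qquad\text{as }m\to\infty,
\end{equation}
where $\Lambda>0$. Taking $\sqrt s=\Lambda/(2b)$ shows that the frontier of the class is at least $\Lambda^2/(4b)$.

\begin{lemma}\label{lem:price}
Let $q:[0,T]\to\cP$ be a continuous, piecewise linear random path with fixed breakpoints. Suppose that it is an almost everywhere continuous function of finitely many integrals $\int f\,dB$ of bounded deterministic functions $f$. Suppose also that, for a fixed $p$ and all values of these integrals,
\[
q(0)=q(T)=p,\qquad|\dot q|_\infty\le1/s,\qquad a_e\cdot q\le c_e\ \text{ for all }e .
\]
Then every clairvoyant schedule satisfies $\rho+w/s\ge\sqrt m\,\big(T^{-1}\E\int_0^Tq\cdot D\,dB-o(1)\big)$.
\end{lemma}

\begin{proof}
On each consecutive interval of length $T$, build $q$ from the centered arrivals divided by $\sqrt m$, in place of $DB$. Integration by parts gives
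\[
\int_0^{nT}q\cdot dX=p\cdot Q(nT)-\int_0^{nT}\dot q\cdot Q\,dt+\sum_e\int_0^{nT}a_e\cdot q\,dZ_e
\le p\cdot Q(nT)+\frac1s\int_0^{nT}|Q|_1\,dt+c\cdot Z(nT).
\]
Since $q\cdot\lambda=0$, we may center $X$ on the left. Take expectations and let $n\to\infty$. The central limit theorem finishes the proof, because $q$ is bounded and the normalized arrivals have bounded second moments.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Let $L$ be a large power of two. Constants in this appendix do not depend on $L$.

\subsection{The network}\label{app:network}

Let $\mathcal F$ be the space of mean-zero functions on $\{\pm1\}^L$, with the maximum norm $\|\cdot\|$. It has the basis $\chi_S(\omega)=\prod_{j\in S}\omega_j$, for $S\ne\emptyset$. Write $\chi_j$ for $\chi_{\{j\}}$. Let $E_j$ denote averaging over $\omega_j$, and put
\[
G=L^{11},\qquad\gamma_j=G^{2j},\qquad\cL=\sum_{j=1}^L\gamma_j(\mathrm{Id}-E_j),\qquad\delta=\frac{2^{-L}}{8\gamma_L}.
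\]
Since $\|f-E_jf\|\le\|f\|$, we have $\|\cL f\|\le2\gamma_L\|f\|$. Also $\cL\chi_S=\gamma_S\chi_S$, where $1\le\gamma_S=\sum_{j\in S}\gamma_j\le2\gamma_L$. The types of our network will be elements of $\mathcal F$.

\begin{lemma}\label{lem:types}
Let $\cS\subset\mathcal F\setminus\{0\}$ be finite and contain every $\chi_S$. There is a set $\cT=-\cT\subset\mathcal F\setminus\{0\}$, with $|\cT|\le2^{L+1}|\cS|/\delta$, such that:
\begin{enumerate}
\item[(i)] $\cT$ contains every $\delta\chi_S$, and $\|\cL f\|\le1$ for all $f\in\cT$.
\item[(ii)] A vector $y\in\R^{\cT}$ satisfies $\sum_fy_ff=0$ if and only if it is in the span of the incidence vectors of zero-sum multisets of size two or three.
\item[(iii)] Every $g\in\pm\cS$ can be written as $\sum_fy_ff$ with $y\ge0$, $\sum_fy_f\le4\|\cL g\|$ and $\sum_fy_f\|f\|\le2\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale each $g\in\cS$ so that $\|\cL g\|=1/2$. Its coefficients in the basis $(\chi_S)$ are then at most $1$ in absolute value. For $t\in[0,1]$, round the coefficients of $tg$ toward zero to multiples of $\delta$. Breaking ties arbitrarily, we obtain a path from $0$ to a point $\tilde g$, with at most $2^L/\delta$ steps of the form $\pm\delta\chi_S$. Let $\cT$ consist of the nonzero points of these paths and their negatives.

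Each such point $f$ has $\|\cL f\|\le\frac12+2^L\delta\cdot2\gamma_L\le1$. The path for $\chi_S$ starts with $\delta\chi_S$. This proves (i).

If $f$ follows $f'\ne0$ on a path, then $\{-f,\,f',\,f-f'\}$ has sum zero. So does every pair $\{f,-f\}$. Modulo these relations, every type is a combination of the types $\delta\chi_S$, which are linearly independent. This proves (ii).

The path for $\chi_S$ ends at a multiple of $\chi_S$ with coefficient at least $1/(2\gamma_S)-\delta\ge1/(5\gamma_L)$. Write $g-\tilde g$ using these endpoints and their negatives. The total amount used is at most $2^L\delta\cdot5\gamma_L<1$. Its total norm is at most $2^L\delta=1/(8\gamma_L)\le\|g\|/2$. Adding one unit of $\tilde g$, whose norm is at most $3\|g\|/2$, proves (iii).
\end{proof}

We specify $\cS$ in Section~\ref{app:clair}. The types are the elements of $\cT$. Two or three agents can exchange if their types sum to zero, and the exchange is worth the sum of their norms. Singletons are worth zero. For a small $\varepsilon>0$, the arrival rates are
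\[
\lambda=\varepsilon\sum_{e\text{ zero-sum}}a_e+\sum_{j=1}^L\frac{1}{2\delta^2\gamma_j}\,a_{\{\delta\chi_j,-\delta\chi_j\}} .
\]
This formula exhibits a static solution that matches everyone. With $\pi_f=\|f\|$, all zero-sum exchanges are efficient, and the singleton $\{f\}$ has reduced cost $\|f\|$. The network is $1$-reversible, and $\lambda_f=\lambda_{-f}$. By Lemma~\ref{lem:types}(ii), $y\equiv0$ if and only if $\sum_fy_ff=0$.

\subsection{Analysis of online policies}

\begin{lemma}\label{lem:online}
In this network, $\Won(b)\ge L^2/(32b)$.
\end{lemma}

\begin{proof}
Fix $s>0$. Write $\lambda^j$ for the common rate of the types $\pm\delta\chi_j$, so that $\lambda^j\delta^2\gamma_j\ge1/2$. Let $\eta_j=1/\lceil2(m\lambda^js/\gamma_j)^{1/2}\rceil$.

We define a process $\zeta(t)\in[-1,1]^L$, starting at $0$. When an agent of type $\pm\delta\chi_j$ arrives and $|\zeta_j|<1$, the coordinate $\zeta_j$ moves by $\pm\eta_j$. At the rings of an independent Poisson clock of rate $\gamma_j/s$, it is reset to $0$. Then
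\[
\frac{d}{dt}\E\zeta_j^2\le2m\lambda^j\eta_j^2-\frac{\gamma_j}{s}\E\zeta_j^2\le\frac{\gamma_j}{s}\Big(\frac12-\E\zeta_j^2\Big).
\]
So $|\zeta_j|<1$ with probability at least $1/2$ at all times.

Extend each $f\in\mathcal F$ multilinearly to $[-1,1]^L$, which preserves its maximum norm. Given an online policy, let
\[
\Psi(t)=\sum_{f\in\cT}Q_f(t)\,f(\zeta(t)).
\]
Future arrivals and clock rings are independent of the present state. We can therefore compute the drift of $\Psi$ term by term.

\emph{Resets.} Resetting $\zeta_j$ replaces $f(\zeta)$ by $(E_jf)(\zeta)$. Resets contribute $-s^{-1}\sum_fQ_f\,(\cL f)(\zeta)\ge-|Q|_1/s$, by Lemma~\ref{lem:types}(i).

\emph{Arrivals.} The moves $\pm\eta_j$ have equal rates, and each $f$ is affine in $\zeta_j$. So the terms of agents already present have no drift. A newcomer of type $f$ adds $f(\zeta)$, evaluated before the move, and an extra $\delta\eta_j$ if she moves $\zeta_j$. The first terms cancel because $\sum_f\lambda_ff=0$. The extra terms have expected rate at least
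\[
\sum_jm\lambda^j\delta\eta_j\ \ge\ (1-o(1))\,L\sqrt{m/(8s)} .
\]

\emph{Exchanges.} A zero-sum exchange leaves $\Psi$ unchanged. A singleton $\{f\}$ lowers it by at most its reduced cost $\|f\|$.

Since $\E|\Psi(T)|=o(T)$, these terms give \eqref{eq:lagr} with $\Lambda=L/\sqrt8$.
\end{proof}

\subsection{Analysis of the clairvoyant}\label{app:clair}

Put
\[
M=10\sqrt{\ln L},\qquad\sigma=M\sqrt L,\qquad R=\sigma\ln\big(2e^3(L+2)\big),\qquad
\Theta=\{\pm2^{i/L}:i\in\mathbb Z,\ |i|\le L\log_2L\}.
\]
Thus $R^2=O(L\log^3L)$, $|\Theta|=O(L\log L)$, and $1/L\le|\theta|\le L$ for $\theta\in\Theta$.

\subsubsection{Keeping two sums small}

\begin{lemma}\label{lem:game}
There is a rule that chooses $\theta_j\in\Theta$ as a function of $(u_{j-1},v_{j-1})$ and has the following property. If $u_0=v_0=0$ and
\[
u_j=u_{j-1}+|\theta_j|^{-1/2}z_j,\qquad v_j=v_{j-1}+\theta_j|\theta_j|^{-1/2}z_j ,
\]
with arbitrary $z_j\in[-M,M]$, then $|u_L|,|v_L|\le R$.
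\end{lemma}

\begin{proof}
Let $\Phi=\cosh(u/\sigma)+\cosh(v/\sigma)+L$. Write $\alpha=|\sinh(u/\sigma)|$ and $\beta=|\sinh(v/\sigma)|$. Choose the sign of $\theta$ so that $\theta uv\le0$. For its magnitude $\mu$, clip $\alpha/\beta$ to $[1/L,L]$ and round down to the grid, with the convention $0/0=1$.

The increments of $u/\sigma$ and $v/\sigma$ are at most $(\mu L)^{-1/2}\le1$ and $(\mu/L)^{1/2}\le1$ in absolute value. For $|h|\le1$ we have $\cosh(t+h)\le\cosh t+h\sinh t+h^2\cosh t$. The two first-order terms have opposite signs, and $\cosh\le|\sinh|+1$. So $\Phi$ increases by at most
\[
\frac{|\mu^{-1/2}\alpha-\mu^{1/2}\beta|}{\sqrt L}+\frac{\alpha/\mu+\mu\beta+2L}{L}.
\]
There are three cases.
\begin{itemize}
\item If no clipping occurs, then $\mu\beta\le\alpha\le2^{1/L}\mu\beta$. The first numerator is at most $\mu^{-1/2}\alpha/L\le\alpha/\sqrt L$, and $\alpha/\mu+\mu\beta\le2\beta+\alpha$.
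\item If $\alpha>L\beta$, then $\mu=L$. The first numerator is at most $\alpha/\sqrt L$, and $\alpha/\mu+\mu\beta\le2\alpha$.
\item If $\beta>L\alpha$, then $\mu=1/L$, and the same bounds hold with $\beta$ in place of $\alpha$.
\end{itemize}
In each case the increase is at most $(3\alpha+3\beta+2L)/L\le3\Phi/L$. After $L$ steps, $\Phi\le e^3(L+2)$.
\end{proof}

\subsubsection{Signals}

By the formula for $\lambda$, on a suitable probability space
\begin{equation}\label{eq:noise}
\sum_{f\in\cT}(DB(t))_f\,f=\sum_{j=1}^L\gamma_j^{-1/2}B_j(t)\,\chi_j+\sqrt\varepsilon\,B'(t).
\end{equation}
Here $B_1,\dots,B_L$ are independent standard Brownian motions, which we extend to negative times. The process $B'$ is a Brownian motion in $\mathcal F$ whose law does not depend on $\varepsilon$. For $\theta\in\Theta$, define
\[
Y_{j,\theta}(t)=
\begin{cases}
\phantom{-}\sqrt{\gamma_j}\int_{-\infty}^te^{-\theta\gamma_j(t-t')}\,dB_j(t')&\text{if }\theta>0,\\[3pt]
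-\sqrt{\gamma_j}\int_t^{\infty}e^{-|\theta|\gamma_j(t'-t)}\,dB_j(t')&\text{if }\theta<0.
\end{cases}
\]
For both signs we have the pathwise identity
\begin{equation}\label{eq:ou}
dY_{j,\theta}=\sqrt{\gamma_j}\,dB_j-\theta\gamma_jY_{j,\theta}\,dt .
\end{equation}
The normalized signal $z_{j,\theta}=|\theta|^{1/2}Y_{j,\theta}$ is stationary and Gaussian with variance $1/2$. It satisfies $\E(z_{j,\theta}(t)-z_{j,\theta}(t'))^2\le L\gamma_j|t-t'|$.

\begin{lemma}\label{lem:net}
There are a set $\cC\subset[-M,M]^\Theta$ with $\log|\cC|=O(\log^3L)$ and random vectors $\tilde z_j(t)\in\cC$ such that $\E|\tilde z_{j,\theta}(t)-z_{j,\theta}(t)|=O(L^{-5})$ for all $j,\theta,t$.
\end{lemma}

\begin{proof}
Write $|\theta|=\nu(1-\eta)$, where $\nu\in[1/L,L]$ is a power of two and $0\le\eta<1/2$. The expansion $e^{-|\theta|t}=\sum_{n\ge0}\eta^ne^{-\nu t}(\nu t)^n/n!$ gives
\[
z_{j,\theta}=\sqrt{1-\eta}\,\sum_{n\ge0}\eta^n\xi^{\pm}_{\nu,n}.
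\]
The centered Gaussian variable $\xi^\pm_{\nu,n}$ depends on $\theta$ only through $\nu$ and the sign of $\theta$. Its variance is $\int_0^\infty(e^{-t}t^n/n!)^2dt=\binom{2n}{n}2^{-2n-1}\le1/2$.

Keep the terms with $n\le5\log_2L$. Clip each retained variable to $[-M/2,M/2]$, and round it toward zero to a multiple of $L^{-5}$. The resulting sum is at most $M$ in absolute value, and its expected error is $O(L^{-5})$. For given $j$ and $t$ there are $O(\log^2L)$ retained variables, each with $O(ML^5)$ possible values.
\end{proof}

\subsubsection{The plan}

Let $I=(I_1,\dots,I_L)\in\cC^L$ and $\omega\in\{\pm1\}^L$. Run the rule of Lemma~\ref{lem:game} with $z_j=I_{j,\theta_j}\omega_j$. Then $\theta_j=\theta_j(I,\omega)$ depends only on $I_1,\dots,I_{j-1}$ and $\omega_1,\dots,\omega_{j-1}$. Define the following elements of $\mathcal F$:
\[
\varphi_{I,j,\theta}(\omega)=\omega_j\mathbf 1\{\theta_j(I,\omega)=\theta\},\qquad
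f_I=\sum_{j,\theta}\frac{I_{j,\theta}}{\gamma_j|\theta|^{1/2}}\,\varphi_{I,j,\theta},\qquad
g_I=\sum_{j,\theta}\frac{\theta I_{j,\theta}}{|\theta|^{1/2}}\,\varphi_{I,j,\theta}.
\]
Let $\cS$ consist of the nonzero functions among these, together with all $\chi_S$. This completes the definition of the network. Since $2^L-1\le N\le(|\cT|+1)^3$, Lemmas~\ref{lem:types} and~\ref{lem:net} give
\begin{equation}\label{eq:size}
L/C\le\log N\le CL\log^3L .
\end{equation}

If $\psi$ depends only on $\omega_1,\dots,\omega_{j-1}$, then $\|\cL(\psi\chi_j)-\gamma_j\psi\chi_j\|\le2G^{-2}\gamma_j\|\psi\|$. Hence $(\cL f_I)(\omega)$ differs from $u_L$ by at most $2G^{-2}L^{3/2}M\le1$, while $g_I(\omega)=v_L$. By Lemma~\ref{lem:game},
\begin{equation}\label{eq:norms}
\|\cL f_I\|\le R+1,\qquad\|g_I\|\le R,\qquad\|\cL\varphi_{I,j,\theta}\|\le2\gamma_j,\qquad\|\varphi_{I,j,\theta}\|\le1 .
\end{equation}

\begin{lemma}\label{lem:clair}
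If $\varepsilon$ is small enough, then $\Wcl(b)\le CR^2/b$.
\end{lemma}

\begin{proof}
Put $\Delta_j=G^{1-2j}$. Let $I_j(t)$ be the value of $\tilde z_j$ at the last multiple of $\Delta_{j+1}$. Since $\gamma_j\Delta_{j+1}=1/G$,
\begin{equation}\label{eq:stale}
\E|z_{j,\theta}(t)-I_{j,\theta}(t)|\le O(L^{-5})+\sqrt{L/G}=O(L^{-5}).
\end{equation}
The grids are nested, so $\varphi_{I(t),j,\theta}$ changes only at multiples of $\Delta_j$. Define
\[
F(t)=\sum_{j,\theta}\gamma_j^{-1}Y_{j,\theta}(t)\,\varphi_{I(t),j,\theta},\qquad
K(t)=\sum_{j,\theta}\theta\,Y_{j,\theta}(t)\,\varphi_{I(t),j,\theta}.
\]
We have $\sum_\theta\varphi_{I,j,\theta}=\chi_j$. Between changes of $I$, equation~\eqref{eq:ou} therefore gives
\[
dF=\sum_j\gamma_j^{-1/2}\chi_j\,dB_j-K\,dt .
\]
The plan holds $F(t)$ and removes $K(t)$ per unit of time. It produces $F(0)$ and the jumps of $F$ by additional removals. By Lemma~\ref{lem:types}(iii), holding $g\in\pm\cS$ takes a pool of size at most $4\|\cL g\|$, and removing it costs regret at most $2\|g\|$. We apply this term by term, using \eqref{eq:norms}.

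\emph{Holding.} We have
\[
F=f_{I(t)}+\sum_{j,\theta}\gamma_j^{-1}|\theta|^{-1/2}\big(z_{j,\theta}-I_{j,\theta}\big)\varphi_{I(t),j,\theta}.
\]
By \eqref{eq:stale}, the expected pool is at most $4(R+1)+O(L|\Theta|\sqrt L\,L^{-5})=O(R)$.

\emph{Continuous removal.} Likewise,
\[
K=g_{I(t)}+\sum_{j,\theta}\theta|\theta|^{-1/2}\big(z_{j,\theta}-I_{j,\theta}\big)\varphi_{I(t),j,\theta}.
\]
Its expected cost per unit of time is $O(R)$.

\emph{Jumps.} The level-$j$ part of $F$ jumps only at multiples of $\Delta_j$. Each jump has expected cost $O(\gamma_j^{-1}|\Theta|\sqrt L)$. Since $\gamma_j\Delta_j=G$, all jumps together cost $O(L|\Theta|\sqrt L/G)=O(1)$ per unit of time. Producing $F(0)$ has a finite expected cost and does not affect the regret.

Finally, hold the increments of $\sqrt\varepsilon B'$ until the next integer time and then remove them. The sets $\cS$ and $\cT$ do not depend on $\varepsilon$, so for small $\varepsilon$ this adds at most $1$ to each cost. By \eqref{eq:noise} we have a plan with pool size and regret $O(R)$. Lemma~\ref{lem:plan} applies with $k=3$.
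\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemmas~\ref{lem:online} and~\ref{lem:clair} give $\Won(b)\ge\frac{L}{C\log^3L}\Wcl(b)$. By \eqref{eq:size}, this factor is at least $\log N/(C(\log\log N)^6)$. Since $\Won(b)>0$, Theorem~\ref{thm:upper} gives $\Wcl(b)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and Proposition \ref{prop:gamma}}\label{app:upper}

It suffices to prove the proposition. For a matrix $H$, let $H^i$ denote its $i$th row, and let $|\cdot|$ be the Euclidean norm. For matrices, $\equiv$ is understood column by column.

\subsection{The index}

Fix $n$, and let $\ell$ range over $-n,\dots,n$. Let $\Gamma_n$ be the minimum of $\sum_ih_i+c\cdot u$ over vectors $h,u$ and matrices $H_\ell,R_\ell$ satisfying
\begin{equation}\label{eq:primal}
H_\ell+AR_\ell\equiv D,\qquad Au\equiv0,\qquad
\Big(\sum_\ell2^\ell|H_\ell^i|^2\Big)^{1/2}\le h_i,\qquad
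\Big(\sum_\ell2^{-\ell}|R_\ell^e|^2\Big)^{1/2}\le u_e .
\end{equation}
Here $i$ ranges over types and $e$ over inefficient exchanges. The conic dual maximizes $\sum_\ell2^{-\ell/2}\tr(DM_\ell)$ over $p\in\cP$ and $d\times d$ matrices $M_\ell$ with columns in $\cP$, subject to
\begin{equation}\label{eq:dual}
\Big(\sum_\ell4^{-\ell}|M_\ell^i|^2\Big)^{1/2}\le1,\qquad
\Big(\sum_\ell|a_e^{\mathsf T}M_\ell|^2\Big)^{1/2}\le c_e-a_e\cdot p .
\end{equation}
The dual is strictly feasible at the origin. Its feasible set is compact, because Fact~\ref{fact:clear} bounds $p$. So both programs attain the value $\Gamma_n$, which is nondecreasing in $n$.

By Fact~\ref{fact:clear}, there are a matrix $R^*$ with $AR^*\equiv D$ and a strictly positive vector $u^*$ with $Au^*\equiv0$. Extend a solution of \eqref{eq:primal} to all $\ell\in\mathbb Z$ by setting $(H_\ell,R_\ell)=(D,0)$ for $\ell<-n$ and $(H_\ell,R_\ell)=(0,R^*)$ for $\ell>n$. The constraints then hold after increasing $h$ by $O(2^{-n/2})$ and $u$ by $O(2^{-n/2})u^*$, with constants depending on the network. Hence $\Gamma=\lim_n\Gamma_n$ is finite and $\Gamma-\Gamma_n=O(2^{-n/2})$.

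\subsection{The online policy}

Take an extended optimal solution. Define $H(t)$ and $R(t)$ by linear interpolation between the values $H_\ell$ and $R_\ell$ at the times $2^\ell$. Then $H(t)+AR(t)\equiv D$, and $R$ vanishes near $0$. Put
\[
y(t)=\int_0^tH(t-t')\,dB(t'),\qquad f(t)=\int_0^t\dot R(t-t')\,dB(t').
\]
These processes are adapted, centered and Gaussian, and $y(t)\equiv DB(t)-A\int_0^tf$. By \eqref{eq:primal},
\[
\operatorname{Var}y_i\le\sum_\ell2^\ell\,\frac{|H_\ell^i|^2+|H_{\ell+1}^i|^2}{2}\le h_i^2,\qquad
\operatorname{Var}f_e\le\sum_\ell2^{-\ell}|R_{\ell+1}^e-R_\ell^e|^2\le6u_e^2 .
\]
To obtain a plan, we must make $f$ nonnegative without changing $Af$ modulo $V$.

In any network we can use $f+u\max_e(f_e^-/u_e)$, where the maximum is over $e$ with $u_e>0$. It is the maximum of at most $N$ negative parts of Gaussians of variance at most $6$. So the regret is at most $C\sqrt{\log N}\,(c\cdot u)$.

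In a $\kappa$-reversible network we can instead replace each negative coordinate of $f$ by the corresponding reversal. The regret is then at most $\kappa\sum_ec_e\E|f_e|\le C\kappa\,(c\cdot u)$.

In both cases the pool size is at most $\sum_ih_i$. Apply Lemma~\ref{lem:plan} and let $n\to\infty$. This proves the upper bounds.

\subsection{The bound on clairvoyant schedules}

Take an optimal solution of \eqref{eq:dual}. Multiplying $M_\ell$ on the right by an orthogonal matrix preserves the constraints. By the polar decomposition, we may assume that each $DM_\ell$ is symmetric and positive semidefinite.

Fix $s>0$ and let $T=s2^n$. Consider the dyadic subintervals $J$ of $[0,T]$ of lengths $|J|=s2^\ell$ with $|\ell|\le n$, and write $M_J=M_\ell$. Let $\tau_J$ be the symmetric tent function of height one on $J$. Let $\phi_J$ equal $|J|^{-1/2}$ times $-1,1,1,-1$ on the four quarters of $J$, and zero elsewhere. The functions $\phi_J$ are orthonormal, since each is built from the Haar functions of the two halves of $J$. So the vectors $g_J=\int\phi_J\,dB$ are independent standard Gaussians. Put
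\[
q^J(t)=\sum_{J'\supseteq J}\tau_{J'}(t)M_{J'}g_{J'} .
\]
Let $K=C\sqrt{\log N}$, with $C$ large. Call $J$ \emph{good} if, for every $J'\supseteq J$, every type $i$ and every inefficient $e$,
\[
|\dot q_i^{J'}|\le K/s\qquad\text{and}\qquad|a_e\cdot q^{J'}|\le K(c_e-a_e\cdot p)\qquad\text{on }J' .
\]

\begin{lemma}\label{lem:good}
Each interval is good with probability at least $63/64$.
\end{lemma}

\begin{proof}
Let $J_1\supset\dots\supset J_r=J$ be the intervals containing $J$, and fix $t\in J$. For independent centered Gaussians with total variance at most $v^2$, some partial sum exceeds $\beta v$ in absolute value with probability at most $2e^{-\beta^2/2}$.

For a type $i$, put $\alpha_j=2(M_{J_j}g_{J_j})_i/|J_j|$. By \eqref{eq:dual}, the total variance is at most $4/s^2$. On $J_j$, the slope of $q_i^{J_j}$ is $\sum_{l<j}\epsilon_l\alpha_l\pm\alpha_j$, where the signs $\epsilon_l$ are determined by $J$. This is at most three times the largest absolute partial sum of $(\epsilon_l\alpha_l)$, where $\epsilon_r=1$.

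For an inefficient $e$, put $\alpha_j=a_e^{\mathsf T}M_{J_j}g_{J_j}$. The total variance is at most $(c_e-a_e\cdot p)^2$. For $t'\in J_j$,
\[
\Big|a_e\cdot q^{J_j}(t')-\sum_{l\le j}\tau_{J_l}(t)\alpha_l\Big|\le\sum_{l\le j}2\cdot2^{l-j}|\alpha_l|\le4\max_l|\alpha_l| .
\]
So it suffices to bound the partial sums of $(\tau_{J_l}(t)\alpha_l)$ and of $(\alpha_l)$.

There are at most $3N$ sequences in all. Choose $\beta$ with $6Ne^{-\beta^2/2}=1/64$. Any $K\ge9\beta$ then suffices.
\end{proof}

Define
\[
q(t)=p+\frac1K\sum_{J\text{ good}}\tau_J(t)M_Jg_J .
\]
At each time the sum is zero or equals $q^J$ for the smallest good interval $J$ containing that time. Hence $q$ satisfies the hypotheses of Lemma~\ref{lem:price}.

Let $\eta_J=\int\tau_J\,dB$. It has covariance $(|J|/3)\,\mathrm{Id}$, and $\E[g_J\eta_J^{\mathsf T}]=(\sqrt{|J|}/4)\,\mathrm{Id}$. The variable $(DM_Jg_J)\cdot\eta_J$ therefore has mean $\tr(DM_J)\sqrt{|J|}/4$. Diagonalizing $DM_J$ and applying the Cauchy--Schwarz inequality to each term shows that its $L^2$ norm is at most $\tr(DM_J)\sqrt{|J|}$. By Lemma~\ref{lem:good} and Cauchy--Schwarz, restricting it to the event that $J$ is good lowers its mean by at most $\tr(DM_J)\sqrt{|J|}/8$. Thus
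\[
\frac1T\,\E\int_0^Tq\cdot D\,dB\ \ge\ \frac{1}{8KT}\sum_J\sqrt{|J|}\,\tr(DM_J)=\frac{\Gamma_n}{8K\sqrt s}.
\]
Lemma~\ref{lem:price} gives \eqref{eq:lagr} with $\Lambda=\Gamma_n/(8K)$. Letting $n\to\infty$ yields $\Wcl(b)\ge\Gamma^2/(Cb\log N)$. \qed

\section{Proof of Proposition \ref{prop:equal}}

Take $\pi=(1,\dots,1)$. The inefficient exchanges are then the singletons, each with reduced cost one. Let $\mu=\E\min\{|y|_1:y\equiv Dg\}$, where $g$ is a standard Gaussian vector.

Consider the adapted plan that holds a representative of smallest $\ell_1$ norm of $D(B(t)-B(\lfloor t\rfloor))$, and removes it at each integer time. A missing agent of type $i$ is equivalent, modulo $V$, to the other members of an efficient exchange containing $i$. So this plan has pool size at most $\mu$ and regret at most $k\mu$. Lemma~\ref{lem:plan} gives $\Won(b)\le k^2\mu^2/b$.

For the clairvoyant, let $\tau$ be the tent of height one on $[0,2s]$, and let $\eta=\int\tau\,dB$. Let $q(t)=\tau(t)p(\eta)$, where $p(\eta)$ maximizes $p\cdot D\eta$ over $p\in\cP$ with $|p|_\infty\le1$. By linear programming duality, the expected maximum is $\mu\sqrt{2s/3}$. Lemma~\ref{lem:price} gives \eqref{eq:lagr} with $\Lambda=\mu/\sqrt6$. Hence $\Wcl(b)\ge\mu^2/(24b)$. \qed

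\section*{References}
\small
\begin{description}\setlength{\itemsep}{0pt}
\item Ajtai, M., J. Koml\'os and G. Tusn\'ady (1984). On optimal matchings. \emph{Combinatorica} 4.
\item Akbarpour, M., S. Li and S. Oveis Gharan (2020). Thickness and information in dynamic matching markets. \emph{Journal of Political Economy} 128.
\item Anderson, R., I. Ashlagi, D. Gamarnik and Y. Kanoria (2017). Efficient dynamic barter exchange. \emph{Operations Research} 65.
\item Arnosti, N., R. Niazadeh, P. Nuti and F. Simon (2026). Dynamic matching with abandonment: optimal guarantees via static priority policies. arXiv:2610.12991.
\item Ashlagi, I., A. Nikzad and P. Strack (2018). Matching in dynamic imbalanced markets. arXiv:1809.06824.
\item Burkholder, D. (1984). Boundary value problems and sharp inequalities for martingale transforms. \emph{Annals of Probability} 12.
\item Bu\v{s}i\'c, A. and S. Meyn (2014). Approximate optimality with bounded regret in dynamic matching models. arXiv:1411.1044.
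\item Gupta, V. (2024). Greedy algorithm for multiway matching with bounded regret. \emph{Operations Research} 72.
\item Gurvich, I. and A. Ward (2014). On the dynamic control of matching queues. \emph{Stochastic Systems} 4.
\item Harrison, J. M. and J. Van Mieghem (1997). Dynamic control of Brownian networks: state space collapse and equivalent workload formulations. \emph{Annals of Applied Probability} 7.
\item Kanoria, Y. (2026). Near-clairvoyant dynamic two-sided matching on the line. arXiv:2611.39087.
\item Kerimov, S., I. Ashlagi and I. Gurvich (2024). Dynamic matching: characterizing and achieving constant regret. \emph{Management Science} 70.
\item Kerimov, S., I. Ashlagi and I. Gurvich (2025). On the optimality of greedy policies in dynamic matching. \emph{Operations Research} 73.
\item Mari, M., M. Paw{\l}owski, R. Ren and P. Sankowski (2022). Online matching with delays and stochastic arrival times. arXiv:2210.07018.
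\item Nazari, M. and A. Stolyar (2019). Reward maximization in general dynamic matching systems. \emph{Queueing Systems} 91.
\item Nguyen, D. D., A. Bu\v{s}i\'c and S. Meyn (2026). Optimality in stochastic matching I: average cost with bounded regret in heavy traffic. arXiv:2612.25502.
\item Pisier, G. (1989). \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press.
\item Spencer, J. (1977). Balancing games. \emph{Journal of Combinatorial Theory B} 23.
\item Spencer, J., M. Sudan and K. Xu (2014). Queuing with future information. \emph{Annals of Applied Probability} 24.
\item \"Unver, M. U. (2010). Dynamic kidney exchange. \emph{Review of Economic Studies} 77.
\item Wei, Y., J. Xu and S. Yu (2023). Constant regret primal-dual policy for multi-way dynamic matching. \emph{ACM SIGMETRICS}.
\end{description}

\end{document}
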